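\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Vol}{\textup{Vol}(4_1)}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\Large\textbf{Maximizing Sudler products at arbitrary irrationals}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Aistleitner and Borda described the size of the Sudler product $P_N(\alpha)=\prod_{n=1}^N|2\sin(\pi n\alpha)|$ in terms of the Ostrowski expansion of $N$, assuming that the partial quotients of $\alpha$ satisfy $\log a_k\ll a_{k+1}$. We remove this assumption, extend their asymptotic formula to all values of the digits, and make every implied constant universal. We then locate the maximum itself. For every irrational $\alpha$, every maximizer of $P_N(\alpha)$ on $0\le N<q_K$ can be written as $\sum c_kq_k$, where $c_k-\lfloor 5a_{k+1}/6\rfloor$ is $0$ or $1$ at all but the last five places, and at most $2$ in absolute value at those. No bounded number of neighboring partial quotients decides between $0$ and $1$ in general. We also evaluate the maximum and the moments of $P_N(\alpha)$ for all $\alpha$, with an error $O(\sum 1/a_k)$ in the logarithm.
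\end{abstract}

\section{Introduction and statement of results}

The growth of the Sudler product
\[ P_N(\alpha)=\prod_{n=1}^N|2\sin(\pi n\alpha)| \]
has been studied since the work of Erd\H os and Szekeres \cite{ES} and Sudler \cite{Su}. It is governed by the continued fraction $\alpha=[a_0;a_1,a_2,\dots]$ of the irrational $\alpha$. Let $q_k$ be the denominators of the convergents. Each integer $0\le N<q_K$ has a unique Ostrowski expansion $N=\sum_{k=0}^{K-1}b_kq_k$, in which $0\le b_0<a_1$, $0\le b_k\le a_{k+1}$, and $b_k=a_{k+1}$ forces $b_{k-1}=0$. Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} used this expansion to show that $P_N(\alpha)$ stays away from zero at the golden mean, and it has been a standard tool since then.

Aistleitner and Borda \cite{AB2} discovered that $P_N(\alpha)$ is close to its maximum at
\[ N^*=\sum_{k=0}^{K-1}b_k^*q_k,\qquad b_k^*=\lfloor(5/6)a_{k+1}\rfloor . \]
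Their main theorem assumes that
\begin{equation}\label{reg}
\frac{\log a_k}{a_{k+1}}\le T\qquad\text{for all large }k,
\end{equation}
and states that
\[ \log P_N(\alpha)=\log P_{N^*}(\alpha)-\sum_{k=0}^{K-1}d_k(N)+O_T\Big(\sum_{k=1}^K\frac1{a_k}\Big)+O_\alpha(1). \]
Here $d_k(N)\ge0.2326(b_k-b_k^*)^2/a_{k+1}$, and $d_k(N)$ is evaluated asymptotically when $b_k\le0.99a_{k+1}$. Condition \eqref{reg} is used to control a cotangent sum, and it fails for almost every $\alpha$. It is remarked in \cite{AB2} that a version without any regularity condition appears very difficult, because the best digits could then depend on $a_1,\dots,a_{k+1}$ in a complicated way. The later paper \cite{AB3} makes use of the role of $5/6$ for general $\alpha$, at the price of errors involving logarithms of the partial quotients.

Our first result shows that no condition is needed. Implied constants without a subscript are universal throughout.

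\begin{thm}\label{T1}
Let $\alpha$ be any irrational, and let $N=\sum_{k=0}^{K-1}b_kq_k$ be an Ostrowski expansion. Then
\[ \log P_N(\alpha)=\log P_{N^*}(\alpha)-\sum_{k=0}^{K-1}d_k(N)+O\Big(\sum_{k:\,b_k\ne b_k^*}\frac1{a_{k+1}}\Big), \]
where for all $0\le k\le K-1$ the numbers $d_k(N)$ have the following properties:
\begin{enumerate}
\item[(i)] $d_k(N)\ge0.2326(b_k-b_k^*)^2/a_{k+1}$, and $d_k(N)=0$ if $b_k=b_k^*$;
\item[(ii)] with $L_k=\log\big(2+a_{k+1}/(1+\min\{b_k,a_{k+1}-b_k\})\big)$, and for every value of $b_k$,
\[ d_k(N)=a_{k+1}\int_{b_k/a_{k+1}}^{b_k^*/a_{k+1}}\log|2\sin(\pi x)|\dd x+O\Big(\frac{|b_k-b_k^*|}{a_{k+1}}L_k\Big). \]
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{AB2}. The order of the error in (ii) is attained already for $K=1$; see the end of Section \ref{S4}.

A statement of this kind constrains the digits of a true maximizer only on average, since the error accumulates over $k$. Even for $\alpha=[0;a,a,\dots]$, the conclusion drawn in \cite{AB2} is that $b_k=(5/6)a+O(1/\varepsilon)$ outside a set of $\varepsilon K$ indices. Our second result controls each digit separately, for every $\alpha$.

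\begin{thm}\label{T2}
Let $\alpha$ be any irrational, and let $N$ maximize $P_N(\alpha)$ on $0\le N<q_K$. Then $N=\sum_{k=0}^{K-1}c_kq_k$ with integers $0\le c_k\le a_{k+1}$ such that the following hold.
\begin{enumerate}
\item[(i)] We have
\[ c_k\in\{b_k^*,\,b_k^*+1\}\qquad\text{for all }0\le k\le K-6, \]
and $|c_k-b_k^*|\le2$ for the remaining indices.
\item[(ii)] Suppose that $k\le K-2$, that $a_{k+2}\ge18$, and that $k=0$ or $a_k\ge18$. If $a_{k+1}\not\equiv5\pmod6$, then $c_k=\lceil(5/6)a_{k+1}\rceil$.
\item[(iii)] If $k\le K-6$ and $a_{k+1}\ge7$, then the Ostrowski digit $b_k$ of $N$ satisfies $-1\le b_k-b_k^*\le2$.
\end{enumerate}
\end{thm}

\begin{remark}
The $c_k$ are the Ostrowski digits of $N$ whenever $c_k<a_{k+1}$ for all $k$. In general the two expansions differ by carries, which is why (iii) is stated separately.

The two candidates in (i) cannot be reduced to one by any rule that inspects a bounded number of partial quotients. For
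\begin{equation}\label{example}
\alpha=[0;23,\underbrace{18,\dots,18}_{j},22,22,\dots],\qquad K\ge j+3,
\end{equation}
we will see that $b_0=c_0=20$ if $j$ is even, and $b_0=c_0=19$ if $j$ is odd. Some exception at the last places is also necessary: for $\alpha=[0;2,6,a_3,\dots]$ with $a_3$ large and $K=2$, direct evaluation at $6/13$ shows that the maximum is at $N=10$, while $N^*=11$. We do not claim that five is the least possible number of exceptional places.
\end{remark}

We next turn to the size of the maximum and of the moments. Put
\[ V=\int_0^{5/6}\log(2\sin(\pi x))\dd x=\frac{\Vol}{4\pi},\qquad M_p(x)=Vx+\frac12\log x+\frac1{2p}\log\frac{2x}{\sqrt3\,p}, \]
where $\Vol=2.02988\ldots$ is the volume of the figure-eight knot complement. For $p=\infty$ the last term of $M_p$ is omitted, and $p$-norms are read as maxima.

\begin{thm}\label{T3}
For any irrational $\alpha$, any $K\ge1$ and any $0.01\le p\le\infty$,
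\[ \log\Big(\sum_{N=0}^{q_K-1}P_N(\alpha)^p\Big)^{1/p}=\sum_{k=1}^KM_p(a_k)+O\Big(\sum_{k=1}^{K+1}\frac1{a_k}\Big). \]
The formula for $p=\infty$ also holds with $\log P_{N^*}(\alpha)$ on the left.
\end{thm}

These main terms were found under \eqref{reg} in \cite[Theorems 2 and 3]{AB2}. The error per index there is $O_T((1+\log(a_ka_{k+1}))/a_{k+1})$, with a further term of order $a_k^{-1/2}\log^{3/2}(a_k+2)$ for fixed finite $p$.

The proof also applies to rationals. For $\rho$ with reduced denominator $q$, let $J_p(\rho)=(\sum_{N=0}^{q-1}P_N(\rho)^p)^{1/p}$. Thus $J_2^2$ is the Kashaev invariant of the figure-eight knot, studied in \cite{Za,BD,AB1,AB3}.

\begin{cor}\label{C4}
For all rationals $0<\rho<1$ and all $0.01\le p\le\infty$,
\[ \log\frac{J_p(\rho)}{J_p(1/\rho)}=M_p(1/\rho)+O(\rho). \]
\end{cor}

The estimate $V/\rho+O(1+\log(1/\rho))$ was proved in \cite{AB3}. The formula of Corollary \ref{C4} with error $O(1)$ was conjectured there for $p=2$, and suggested for general $p$ in \cite{Bo}.

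Our starting point is an exact relation between the Sudler products at $\alpha$ and at $1/\alpha$. Relations of this type are known. Bettin and Drappeau \cite{BD} proved one for the $q$-Pochhammer symbol at roots of unity, and Fedotov and Lukashova \cite{FL} used renormalization formulas for the corresponding logarithmic sums with a complex shift. The idea of changing the digits of $N$ one at a time comes from \cite{AB2}. The main new ingredient is a convexity estimate, Proposition \ref{convex}, which bounds the effect of such a change on all lower places at once, uniformly in the partial quotients.

Section \ref{S2} derives the exact formula in the form we need, and Section \ref{S3} contains the convexity estimate. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{An exact formula for Sudler products}\label{S2}

We write
\[ \ell(x)=\log|2\sin(\pi x)|,\qquad\Lambda(x)=\int_0^x\ell(v)\dd v,\qquad\Psi(x)=V-\Lambda(x). \]
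The function $\ell$ is concave on $(0,1)$, with $\ell(1/6)=\ell(5/6)=0$ and $\ell'(5/6)=-\pi\sqrt3$. We have $\Lambda\le0$ on $[0,1/2]$ and $\Lambda\ge0$ on $[1/2,1]$. By Taylor's formula,
\[ \frac{\Psi(x)}{(x-5/6)^2}=-\int_0^1(1-v)\,\ell'\big(5/6+v(x-5/6)\big)\dd v, \]
and the right-hand side increases with $x$. Hence, as in \cite{AB2},
\begin{equation}\label{quad}
\Psi(x)\ge\frac{36V}{25}\Big(x-\frac56\Big)^2\quad(0\le x\le1),\qquad\frac{36V}{25}=0.232607\ldots
\end{equation}

\subsection{The heuristic picture}

Let $\alpha_k=[0;a_{k+1},a_{k+2},\dots]$. We will write $\log P_N(\alpha)$ exactly as a sum $\sum_kf_k(t_k)$. The function $f_k$ is a smooth interpolation of $t\mapsto\sum_{n=1}^t\ell(n\alpha_k)$, and $t_k$ differs from the $k$th digit of $N$ by less than $1$. Thus $f_k$ is largest near $(5/6)a_{k+1}$. Neither $f_k$ nor $t_k$ involves $a_1,\dots,a_k$, so the quotient $(\log a_k)/a_{k+1}$ never appears. This is the reason why \eqref{reg} can be dropped.

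The terms cannot be maximized independently, since a change of the $k$th digit also moves $t_{k-1},\dots,t_0$. However, after such a change we may choose the better of two neighboring values of the digit below. We will show that the lower places then lose no more than the error of linear interpolation of $\log\Gamma$. This loss is small enough to leave only two candidates for each digit.

\subsection{The double sine function}

In this subsection $0<\alpha<1$ is any real number, and $\omega=1/\alpha$. For $|u|<(1+\alpha)/2$ let
\[ G(u)=\int_0^\infty\Big(\frac u{\alpha v}-\frac{\sinh(2uv)}{2\sinh v\,\sinh(\alpha v)}\Big)\frac{\mathrm dv}v . \]
Up to normalization this is the logarithm of the double sine function, also called the hyperbolic gamma function; see \cite{Ru}. Define
\[ f(t)=f_\alpha(t)=G\big(\alpha(t+\tfrac12)-\tfrac12\big)+\tfrac12\log\omega,\qquad-1<t<\omega . \]
The properties below are standard. We derive them from the classical integral
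\begin{equation}\label{cos}
\int_0^\infty\Big(\frac1v-\frac{\cosh(2uv)}{\sinh v}\Big)\frac{\mathrm dv}v=\log(2\cos(\pi u)),\qquad|u|<\frac12 .
\end{equation}

\begin{lem}\label{basic}
We have
\begin{align}
f(t)-f(t-1)&=\ell(\alpha t)&&(0<t<\omega),\label{fe1}\\
f(t+\omega)-f(t)&=\ell(t)&&(-1<t<0).\label{fe2}
\end{align}
Moreover $f(t)+f(\omega-1-t)=\log\omega$, $f(0)=0$, and
\begin{equation}\label{series}
f''(t)=\sum_{m,n\ge0}\Big(\frac1{(1+t+n+m\omega)^2}-\frac1{(\omega-t+n+m\omega)^2}\Big).
\end{equation}
In particular, $f'$ is concave and symmetric about $(\omega-1)/2$.
\end{lem}

\begin{proof}
The addition formula for $\sinh$ and \eqref{cos} give
\begin{align*}
G(u+\alpha/2)-G(u-\alpha/2)&=\log(2\cos(\pi u)),\\
G(u+1/2)-G(u-1/2)&=\log(2\cos(\pi u/\alpha)).
\end{align*}
These are \eqref{fe1} and \eqref{fe2}. The reflection formula says that $G$ is odd. Letting $t\to-1$ in $f(t+\omega)-f(t+1)=\ell(t)-\ell(\alpha(t+1))$, we get $f(\omega-1)-f(0)=\log\omega$, so $f(0)=0$. For \eqref{series}, differentiate twice under the integral and expand both factors $1/\sinh$ into geometric series. Each term of \eqref{series} decreases with $t$.
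\end{proof}

\begin{lem}\label{est}
\begin{enumerate}
\item[(i)] If $\xi=\alpha(t+1/2)\in[0,1]$, then
\[ \big|f(t)-\omega\Lambda(\xi)-\tfrac12\log\omega\big|\le\min\Big\{1,\frac\alpha{\min\{\xi,1-\xi\}}\Big\}. \]
\item[(ii)] If $\alpha(1+t)\ge\delta$ and $\alpha t\le1-\delta$ for some $\delta>0$, then $|f'(t)|\ll_\delta1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u=\alpha(t+1/2)-1/2$. Integrating \eqref{cos} with respect to $u$, we see that the difference in (i) equals
\[ \int_0^\infty\frac{\sinh(2uv)}{2\sinh v}\Big(\frac1{\alpha v}-\frac1{\sinh(\alpha v)}\Big)\frac{\mathrm dv}v . \]
Here $|\sinh(2uv)|/\sinh v\le e^{-(1-2|u|)v}\le1$. The first bound follows from \eqref{cos} at $u=0$, and the second from $0\le1/w-1/\sinh w\le w/6$.

In (ii) we have $2|u|\le1+\alpha-2\delta$ and
\[ f'(t)=\int_0^\infty\Big(\frac1{v^2}-\frac{\alpha\cosh(2uv)}{\sinh v\,\sinh(\alpha v)}\Big)\dd v . \]
The integrand is $O(1)$ for $v\le1$, and $O(v^{-2}+e^{-2\delta v})$ for $v\ge1$.
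\end{proof}

\begin{lem}\label{recip}
If $N,M\ge0$ are integers with $-1<N-M\omega<\omega$, then
\[ P_N(\alpha)=P_M(\omega)\,e^{f(N-M\omega)} . \]
\end{lem}

\begin{proof}
By continuity we may assume that $\alpha$ is irrational. Let $t=N-M\omega$, and use induction on $N+M$. If $t=0$, then $N=M=0$. If $t>0$, apply the claim for $(N-1,M)$ and \eqref{fe1}, noting that $\ell(\alpha t)=\ell(N\alpha)$. If $t<0$, apply the claim for $(N,M-1)$ and \eqref{fe2}, noting that $\ell(t)=\ell(M\omega)$.
\end{proof}

\subsection{Digit expansions}\label{S23}

Now fix an irrational $\alpha$ and $K\ge1$. Put
\[ \alpha_k=[0;a_{k+1},a_{k+2},\dots],\qquad\omega_k=1/\alpha_k=a_{k+1}+\alpha_{k+1},\qquad f_k=f_{\alpha_k}. \]
A product of two consecutive $\alpha_k$ is less than $1/2$, and a product of four is less than $1/5$.

Given non-negative integers $c_0,\dots,c_{K-1}$, set $t_K=0$ and define downwards
\begin{gather*}
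t_k=c_k-\alpha_{k+1}t_{k+1},\qquad r_k=a_{k+1}-c_k\qquad(0\le k<K),\\
s_k=\alpha_kt_k,\qquad y_k=s_k+\alpha_k,\qquad z_k=\omega_k-t_k\qquad(0\le k\le K).
\end{gather*}
These quantities depend only on $c_k,\dots,c_{K-1}$, and
\begin{equation}\label{rel}
z_k=r_k+y_{k+1},\qquad1-s_k=\alpha_kz_k,\qquad1-y_k=\alpha_k(z_k-1).
\end{equation}
By \eqref{fe1}, as long as $t_k$ stays in the domain of $f_k$, raising $c_k$ by one adds $\ell(y_k)$ to $f_k(t_k)$, and lowering it by one subtracts $\ell(s_k)$.

Call the vector $c$ \emph{admissible} if $-1<t_k<\omega_k$ for all $k$. If this inequality holds at $k+1$ and $0\le c_k\le a_{k+1}$, then it holds at $k$. In particular, all vectors with $0\le c_k\le a_{k+1}$ are admissible, whether or not they obey the Ostrowski rule.

\begin{prop}\label{exact}
If $c$ is admissible and $N=\sum_{k=0}^{K-1}c_kq_k$, then
\[ \log P_N(\alpha)=\sum_{k=0}^{K-1}f_k(t_k). \]
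\end{prop}

\begin{proof}
Let $N_K=N_{K+1}=0$ and $N_k=c_k+a_{k+1}N_{k+1}+N_{k+2}$. With $q_{-1}=0$, downward induction gives
\begin{equation}\label{chain}
N=\sum_{j<k}c_jq_j+N_kq_k+N_{k+1}q_{k-1},\qquad t_k=N_k-N_{k+1}\omega_k .
\end{equation}
So $N_0=N$, and Lemma \ref{recip} gives $P_{N_k}(\alpha_k)=P_{N_{k+1}}(\alpha_{k+1})e^{f_k(t_k)}$.
\end{proof}

By induction on $k$, the sums $\sum_{j<k}c_jq_j$ with $0\le c_j\le a_{j+1}$ are exactly the integers in $[0,q_k+q_{k-1})$. Therefore the vectors with $0\le c_k\le\bar c_k$, where
\[ \bar c=(a_1,\dots,a_{K-1},a_K-1), \]
represent exactly the integers $0\le N<q_K$, and $\bar c$ represents $q_K-1$. By \eqref{rel}, the numbers $y_k$ belonging to $\bar c$ are
\begin{equation}\label{ybar}
\bar y_k=1+(-1)^{K-k}\alpha_k\alpha_{k+1}\cdots\alpha_K\qquad(0\le k<K).
\end{equation}

\section{Comparison estimates}\label{S3}

\subsection{Key convexity estimate}

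Let $\psi=\Gamma'/\Gamma$, and put
\[ \mu(z)=\log z-\psi(z)=\int_0^1(1-v)\psi'(z+v)\dd v . \]
This function is positive and decreasing. The classical bound $\mu(z)<1/(2z)+1/(12z^2)$ gives
\begin{equation}\label{mu1}
\mu(z)\le\frac8{13z}<1\quad\text{for }z\ge\frac{13}{18},\qquad\mu\Big(\frac{16}9\Big)<\frac13 .
\end{equation}
Gauss's formula for $\psi(5/6)$ gives, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{mu2}
\mu\Big(\frac56\Big)=\gamma+\log(10\sqrt3)-\frac{\pi\sqrt3}2=0.7084\ldots<0.7125\ldots=\frac{11}{84}\pi\sqrt3 .
\end{equation}

Fix digits $0\le c_j\le a_{j+1}$ for $j<k$, and regard $\sum_{j\le k}f_j(t_j)$ as a function $H_k$ of the real variable $t=t_k\in(-1,\omega_k)$. That is,
\[ H_0=f_0,\qquad H_k(t)=f_k(t)+H_{k-1}(c_{k-1}-\alpha_kt). \]

\begin{prop}\label{convex}
If $t>0$, $z=\omega_k-t\ge1/\sqrt2$ and $0\le\theta\le1$, then
\[ \max\{H_k(t),H_k(t-1)\}\ge H_k(t-\theta)-\theta(1-\theta)\mu(z). \]
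\end{prop}

We will only use this with $z\ge13/18>1/\sqrt2$.

\begin{proof}
Let $\Omega_k=\{n+m\omega_k:m,n\ge1\}$. For $S\subseteq\Omega_k$ put
\[ R_S(x)=\sum_{\nu\in S}\Big(\frac1{(\nu-x)^2}-\frac1{(\nu+x)^2}\Big),\qquad|x|<1+\omega_k . \]
The series converges, and $R_S$ is odd and non-decreasing. We claim that there is a set $S_k\subseteq\Omega_k$ such that
\begin{equation}\label{second}
H_k''(\omega_k-1-x)\ge-\psi'(1+x)+R_{S_k}(x)\qquad(-1<x<\omega_k).
\end{equation}
Since $\psi'(w)=\sum_{n\ge0}(w+n)^{-2}$ tends to $0$ at infinity, we may regroup \eqref{series} as
\begin{align*}
f_k''(\omega_k-1-x)&=-\psi'(1+x)+\sum_{m\ge1}\big(\psi'(m\omega_k-x)-\psi'(m\omega_k+1+x)\big)\\
&=-\psi'(1+x)+\alpha_k^2\psi'(1-\alpha_kx)+R_{\Omega_k}(x).
\end{align*}
This proves \eqref{second} for $k=0$. For $k\ge1$ we have to add
\[ \alpha_k^2H_{k-1}''(\omega_{k-1}-1-x'),\qquad x'=r_{k-1}-\alpha_kx, \]
and we apply the induction hypothesis. If $r_{k-1}\ge1$, then $x'>0$, so the added term is at least $-\alpha_k^2\psi'(1+x')\ge-\alpha_k^2\psi'(1-\alpha_kx)$. In this case $S_k=\Omega_k$ works. If $r_{k-1}=0$, the added term is at least
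\[ -\alpha_k^2\psi'(1-\alpha_kx)-\alpha_k^2R_{S_{k-1}}(\alpha_kx)=-\alpha_k^2\psi'(1-\alpha_kx)-R_{\omega_kS_{k-1}}(x). \]
Here $\omega_kS_{k-1}\subseteq\Omega_k$, because $\omega_k(n+m\omega_{k-1})=m+(n+ma_k)\omega_k$. So $S_k=\Omega_k\setminus\omega_kS_{k-1}$ works, and \eqref{second} is proved.

Let $X_\theta$ have the triangular distribution on $[0,1]$ with mode $\theta$. The error formula for linear interpolation reads
\[ (1-\theta)H_k(t)+\theta H_k(t-1)-H_k(t-\theta)=\frac{\theta(1-\theta)}2\,\mathbb E\,H_k''(t-X_\theta). \]
The right-hand side of \eqref{second} increases with $x$, and $\mathbb P(X_\theta>v)\ge(1-v)^2=\mathbb P(X_0>v)$ on $[0,1]$. With $W=z-1+X_0$, it follows that
\[ \mathbb E\,H_k''(t-X_\theta)\ge-\mathbb E\,\psi'(z+X_0)+\mathbb E\,R_{S_k}(W)=-2\mu(z)+\mathbb E\,R_{S_k}(W). \]
For $u\ge0$ we have $\mathbb P(W>u)\ge\mathbb P(W<-u)$. Indeed, the second probability vanishes unless $u<1-z$, and then the difference is
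\[ (z-u)^2-\big(1-(z+u)^2\big)=2z^2+2u^2-1\ge0 . \]
As $R_{S_k}$ is odd and non-decreasing, we get $\mathbb E\,R_{S_k}(W)\ge0$, and the proposition follows.
\end{proof}

\subsection{Two trigonometric sums}

\begin{lem}\label{Q}
Let $a\ge1$ be an integer, and let $0<\sigma<1$ and $0<y<1$. Then
\[ Q_a(y):=\sum_{j=1}^a\ell\Big(\frac{j-y}{a+\sigma}\Big)\ge\ell\Big(\frac{1-y}{1+\sigma}\Big). \]
\end{lem}

\begin{proof}
We may assume $a\ge2$. Put $\omega=a+\sigma$ and $f=f_{1/\omega}$, and consider $Q_a-Q_1$ on $(-\sigma,1)$. It is invariant under $y\mapsto1-\sigma-y$. We have $Q_a''(y)=-\sum_\nu(y-\nu)^{-2}$, where $\nu$ runs through $\{1,\dots,a\}+\omega\mathbb Z$. These points extend to the right from $1$ and to the left from $-\sigma$, with gaps $1$ or $1+\sigma$. For $Q_1$ all gaps equal $1+\sigma$. Thus $Q_a-Q_1$ is concave, and so it is bounded below by its limit at $y=1$. By Lemma \ref{basic} this limit is
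\[ \log\frac{1+\sigma}\omega+f(a-1)=\log(1+\sigma)-\int_{a-1}^{\omega-1}f'(t)\dd t . \]
Concavity and symmetry show that $f'\ge f'(a-1)$ on $[\omega-2,a-1]\subseteq[\sigma,a-1]$, and $f'\le f'(a-1)$ on $[a-1,\omega-1]$. Hence the integral is at most
\[ \sigma\big(f(\omega-1)-f(\omega-2)\big)\le\sigma\log2\le\log(1+\sigma).\qedhere \]
\end{proof}

Note that $\ell(2/9)=\ell(7/9)=0.2512\ldots>1/4$. By concavity,
\begin{equation}\label{slope}
\ell(x)=\ell(1-x)\ge\frac92\Big(x-\frac16\Big)\qquad\Big(\frac16\le x\le\frac29\Big).
\end{equation}

\begin{lem}\label{run}
Let $0<\beta\le u<7/9$, and let $n$ be the least integer with $u+n\beta\ge7/9$. Then $\sum_{i=0}^{n-1}\ell(u+i\beta)>1/4$.
\end{lem}

\begin{proof}
The last point $w=u+(n-1)\beta$ satisfies $7/9>w\ge\max\{\beta,7/9-\beta\}\ge7/18$, so $\ell(w)>1/4$. If $u\ge1/6$, the other terms are non-negative. If $u<1/6$, then $\beta<1/6$ and $w-\beta/2>1/2$. By concavity the other terms then sum to at least $(\Lambda(w-\beta/2)-\Lambda(u-\beta/2))/\beta\ge0$.
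\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

We use the notation of Section \ref{S23} for the digits $b_k$, and add a star for the digits $b_k^*$. Put
\[ \delta_k=\frac{|b_k-b_k^*|}{a_{k+1}},\qquad I_k=a_{k+1}\Big(\Lambda\Big(\frac{b_k^*}{a_{k+1}}\Big)-\Lambda\Big(\frac{b_k}{a_{k+1}}\Big)\Big). \]
We first show that
\begin{equation}\label{goal}
\log P_{N^*}(\alpha)-\log P_N(\alpha)=\sum_{k=0}^{K-1}I_k+O\Big(\sum_{k=0}^{K-1}\delta_kL_k\Big).
\end{equation}
By Proposition \ref{exact}, the left-hand side is $\sum_k(f_k(t_k^*)-f_k(t_k))$.

Call $k$ \emph{central} if $b_k=b_k^*$ or $3/4\le b_k/a_{k+1}\le11/12$, and \emph{remote} otherwise. We regard $K$ as central, with $L_K=1$. Central indices have $L_k\ll1$, and remote indices have $\delta_k\gg1$. Let $\mathcal E$ be the set of $k<K$ such that $k$ or $k+1$ is remote.

\medskip\noindent\textbf{Indices outside $\mathcal E$.}
For central $k$, \eqref{rel} and $\alpha_ka_{k+1}>1/2$ give $1-s_k\ge1/24$. If $k\notin\mathcal E$, then also
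\[ \alpha_k(1+t_k)=\alpha_k(b_k+1-s_{k+1})\ge1/48, \]
because $b_k\ge a_{k+1}/2$ unless $a_{k+1}=1$. The same bounds hold at $b_k-s_{k+1}^*$ and at $t_k^*$. So Lemma \ref{est} (ii) gives
\[ f_k(t_k)=f_k(b_k-s_{k+1}^*)+O(|s_{k+1}-s_{k+1}^*|). \]
By \eqref{fe1}, the difference $f_k(t_k^*)-f_k(b_k-s_{k+1}^*)$ is, up to sign, the sum of $\ell(\alpha_k(j-s_{k+1}^*))$ over $\min\{b_k,b_k^*\}<j\le\max\{b_k,b_k^*\}$. The arguments equal $j/a_{k+1}+O(1/a_{k+1})$ and stay away from $0$ and $1$. Hence
\[ f_k(t_k^*)-f_k(t_k)=I_k+O(\delta_k+|s_{k+1}-s_{k+1}^*|). \]
Finally, $|s_k-s_k^*|\le\delta_k+\alpha_k|s_{k+1}-s_{k+1}^*|$ for every $k$. Since $\alpha_j\alpha_{j+1}<1/2$, iteration gives $\sum_k|s_k-s_k^*|\ll\sum_k\delta_k$. These errors are acceptable in \eqref{goal}.

\medskip\noindent\textbf{Indices in $\mathcal E$.}
Write $\log^-x=\min\{0,\log x\}$. For every $k<K$,
\begin{equation}\label{crude}
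f_k(t_k)=a_{k+1}\Lambda\Big(\frac{b_k}{a_{k+1}}\Big)+\frac12\log a_{k+1}+\log^-z_k-\log^-(1+t_k)+O(L_k).
\end{equation}
If $-1/2\le t_k\le\omega_k-1/2$, this follows from Lemma \ref{est} (i), since a displacement of $O(1/a_{k+1})$ from $b_k/a_{k+1}$ changes $\Lambda$ by $O(L_k/a_{k+1})$. Otherwise $b_k\in\{0,a_{k+1}\}$ and $L_k=\log(2+a_{k+1})$, and we first apply one of the identities
\[ f_k(t_k)=f_k(t_k+1)-\ell(\alpha_k(1+t_k)),\qquad f_k(t_k)=f_k(t_k-1)+\ell(\alpha_kz_k). \]

For $N^*$ the last three terms of \eqref{crude} are $O(1)$. For $N$ the singular terms cancel in pairs. Indeed, $z_j<1$ forces $b_j=a_{j+1}$, and then $j\ge1$ and $j-1,j\in\mathcal E$. Therefore
\[ \sum_{k\in\mathcal E}\big(\log^-z_k-\log^-(1+t_k)\big)=\sum_{k\in\mathcal E}\big(\log^-z_{k+1}-\log^-(1+t_k)\big). \]
If $b_k\ge1$, the $k$th term on the right vanishes by the Ostrowski rule. If $b_k=0$, then $1+t_k=\alpha_{k+1}z_{k+1}$, and the term equals
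\[ \max\Big\{0,\log\frac{\omega_{k+1}}{\max\{1,z_{k+1}\}}\Big\}\ll L_{k+1}. \]
The total error from $\mathcal E$ is thus
\[ \ll\sum_{k\in\mathcal E}(L_k+L_{k+1})\ll\sum_{k\text{ remote}}L_k\ll\sum_k\delta_kL_k . \]
This proves \eqref{goal}.

\medskip\noindent\textbf{Definition of $d_k(N)$.}
Write the right-hand side of \eqref{goal} as $\sum_k(I_k+\vartheta\delta_kL_k)$ with $|\vartheta|\ll1$. Put $\Delta=|b_k-b_k^*|$, and let
\[ d_k(N)=\max\big\{I_k+\vartheta\delta_kL_k,\ 0.2326\,\Delta^2/a_{k+1}\big\}. \]
Both entries vanish if $\Delta=0$. If $\Delta\ge1$, then $L_k\ll\log(2+\Delta)$ and $\Psi(b_k^*/a_{k+1})\ll a_{k+1}^{-2}$. So \eqref{quad} gives
\[ a_{k+1}(I_k+\vartheta\delta_kL_k)\ge\frac{36V}{25}\Delta^2-O(\Delta\log(2+\Delta))\ge0.2326\,\Delta^2-O(1). \]
Hence $d_k(N)=I_k+\vartheta\delta_kL_k+O(1/a_{k+1})$, where $1/a_{k+1}\ll\delta_kL_k$. All assertions of Theorem \ref{T1} follow.\qed

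\begin{remark}
Take $K=1$, $a_1=a$, and let $\alpha\to1/a$. For $1\le N<a$, Lemma \ref{est} (i) shows that
\[ \log P_{N^*}(1/a)-\log P_N(1/a)=I_0-\tfrac12\ell(N/a)+O(1/\min\{N,a-N\}). \]
For large $a$, the deviation from $I_0$ has the exact order $\delta_0L_0$, provided that $N/a$ stays away from $1/6$ and $|N-b_0^*|$ exceeds a suitable constant.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S5}

Let $N$ be a maximizer. Among its representations with $0\le c_k\le\bar c_k$, choose the one for which $(c_{K-1},\dots,c_0)$ is lexicographically least. This is essentially the lazy Ostrowski expansion of \cite{EFGMS}. The notation of Section \ref{S23} and the functions $H_k$ refer to these digits. We also put
\[ x_k=\frac{1-y_k}{1+\alpha_k},\qquad\beta_k=\frac{\alpha_k}{1+\alpha_k}<\frac12, \]
so that raising $c_k$ by one lowers $x_k$ by $\beta_k$.

An index $k<K$ is of \emph{type A} if $k=0$ or $r_{k-1}\ge1$, and of \emph{type B} otherwise. It is \emph{free} if $k\le K-2$ or $a_K\ge4$. We observe that
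\begin{equation}\label{lazy}
s_k\ge0\quad\text{if $k$ is of type A}.
\end{equation}
This is clear if $c_k\ge1$ or $k=K-1$. Otherwise $c_{k+1}=0$, since replacing one $q_{k+1}$ by $a_{k+1}q_k+q_{k-1}$ would give a smaller representation. As $k+1$ is again of type A, all higher digits vanish, and $s_k=0$.

\subsection{Raising and lowering a digit}

We first check that our competitors lie in the allowed range.

\begin{lem}\label{room}
Let $k$ be free and $n\ge1$. Suppose that $y=y_k+(n-1)\alpha_k$ satisfies
\begin{equation}\label{allowed}
1-y\ge\min\{1/5,\alpha_k,\alpha_{k+1}\}.
\end{equation}
Replace $c_k$ by $c_k+n$, and each $c_j$ with $j<k$ by any integer in $[0,a_{j+1}]$. Then the new vector is admissible and represents an integer less than $q_K$. Condition \eqref{allowed} holds in particular if $y\le7/9$, or if $(1-y)/(1+\alpha_k)\ge1/6$.
\end{lem}

\begin{proof}
The new value of $s_k$ is $y<1$, which gives admissibility. It also gives $n<z_k<r_k+2$, so $c_k+n\le a_{k+1}+1$. If $c_j<\bar c_j$ for some $j>k$, the new integer is therefore at most $q_K-1-q_j+q_k<q_K$.

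Suppose that $c_j=\bar c_j$ for all $j>k$. If $c_k+n>\bar c_k$, then $y\ge\bar y_k$. By \eqref{ybar}, $K-k$ is odd and $1-y\le\alpha_k\cdots\alpha_K$. This product either has at least four factors, or equals $\alpha_K/(a_K+\alpha_K)$ with $a_K\ge4$. In both cases it is less than the minimum in \eqref{allowed}, a contradiction. So $c_k+n\le\bar c_k$, as required.

The last assertion holds because $(1+\alpha_k)/6\ge\min\{1/5,\alpha_k\}$.
\end{proof}

For an index of type B it is best to treat two places together. Here $t_{k-1}=\omega_{k-1}-y_k$. Raising $c_k$ by one, starting from $y_k=y\in(0,1)$, changes $f_k(t_k)+f_{k-1}(t_{k-1})$ by
\begin{equation}\label{gainB}
\begin{split}
\ell(y)+f_{k-1}(a_k-y)-f_{k-1}(\omega_{k-1}-y)&=f_{k-1}(a_k-y)-f_{k-1}(-y)\\
&\ge\ell\Big(\frac{1-y}{1+\alpha_k}\Big).
\end{split}
\end{equation}
We used \eqref{fe2}, and then \eqref{fe1} and Lemma \ref{Q}.

\begin{lem}\label{moves}
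In (a) and (b), let $k$ and $n$ be as in Lemma \ref{room}, and assume that the displayed argument of $\mu$ is at least $13/18$.
\begin{enumerate}
\item[(a)] If $k$ is of type A, then with $\sigma=n\alpha_k$,
\[ \sum_{i=0}^{n-1}\ell(y_k+i\alpha_k)\le\sigma(1-\sigma)\,\mu(r_{k-1}-1+y_k+\sigma). \]
\item[(b)] Let $k$ be of type B, with $k=1$ or $c_{k-2}\ge1$. Put $\lambda=\alpha_{k-1}(1+\alpha_k)\le1$ and $\theta=\lambda n\beta_k$. Then
\[ \sum_{i=0}^{n-1}\ell(x_k-i\beta_k)\le\theta(1-\theta)\,\mu(1+\lambda x_k-\theta). \]
\item[(c)] Let $k<K$ satisfy $s_k>5/6$, with $k=0$ or $c_{k-1}\ge1$. Then
\[ \pi\sqrt3\,(s_k-5/6)\le\alpha_k\,\mu(r_{k-1}+5/6). \]
\end{enumerate}
For $k=0$ the right-hand sides in (a) and (c) are read as $0$.
\end{lem}

\begin{proof}
In each case we compare $N$ with a competitor by means of Proposition \ref{exact}. Terms with negative indices are absent and cause no loss.

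(a) Raise $c_k$ by $n$. Then $f_k(t_k)$ gains the sum on the left, and $t_{k-1}$ decreases by $\sigma$. We have $\sigma<1$ by \eqref{lazy}. As $r_{k-1}\ge1$, we have the option of also raising $c_{k-1}$ by one. Apply Proposition \ref{convex} to $H_{k-1}$ with $t=t_{k-1}+1-\sigma$ and $\theta=1-\sigma$. It shows that, for the better of the two options, the places below $k$ lose at most the right-hand side.

(b) Raise $c_k$ by $n$. By \eqref{gainB}, the places $k$ and $k-1$ gain at least the sum on the left. The number $t_{k-2}$ increases by $\theta=\alpha_{k-1}n\alpha_k$, and $\theta<1$ because $n\alpha_k<1+\alpha_k$. The new value of $z_{k-2}$ is at least $y_{k-1}-\theta=1+\lambda x_k-\theta$. We have the option of lowering $c_{k-2}$ by one. Now apply Proposition \ref{convex} to $H_{k-2}$ with $t=t_{k-2}+\theta$.

(c) We have $c_k\ge1$, since otherwise $s_k<\alpha_k\alpha_{k+1}<1/2$. Lowering $c_k$ by one gains $-\ell(s_k)\ge\pi\sqrt3(s_k-5/6)$ at place $k$. It increases $t_{k-1}$ by $\alpha_k$, and the new value of $z_{k-1}$ is $r_{k-1}+s_k$. We have the option of lowering $c_{k-1}$ by one, so Proposition \ref{convex} with $\theta=\alpha_k$ gives the claim.
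\end{proof}

\subsection{Bounds at each place}

\begin{lem}\label{coarse}
Every free index satisfies $x_k\le2/9$, and every free index of type A satisfies $y_k\ge7/9$. Moreover $c_k\ge1$ for all $k\le K-3$, and also for $k=K-2$ if $y_{K-1}\ge7/9$.
\end{lem}

\begin{proof}
Let $k$ be free and of type A, and suppose that $y_k<7/9$. By \eqref{lazy}, $y_k\ge\alpha_k$. Take the least $n$ with $y_k+n\alpha_k\ge7/9$. The left-hand side in Lemma \ref{moves} (a) exceeds $1/4$ by Lemma \ref{run}, and the right-hand side is less than $1/4$ by \eqref{mu1}. This contradiction shows that $y_k\ge7/9$, and hence $x_k\le2/9$.

Let $k$ be free and of type B, with $k=1$ or $c_{k-2}\ge1$, and suppose that $x_k>2/9$. Since $y_k>0$, we have $\beta_k<1-x_k<7/9$. Take the least $n$ with $x_k-n\beta_k\le2/9$. Then $x_k-n\beta_k>2/9-1/2$, so the argument of $\mu$ in Lemma \ref{moves} (b) exceeds $13/18$. Lemma \ref{run} with $u=1-x_k$ gives the same contradiction. Thus $x_k\le2/9$.

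Now suppose that some digit with index at most $K-2$ vanishes, and let $k$ be the least such index. By the above, $x_k\le2/9$. If $y_{k+1}\ge7/9$, then \eqref{rel} gives
\[ x_k=\frac{a_{k+1}-1+y_{k+1}}{\omega_k+1}>\frac{a_{k+1}-2/9}{a_{k+1}+2}\ge\frac7{27}>\frac29 . \]
So $y_{k+1}<7/9$. As $k+1$ is of type A, it is not free, and $k=K-2$. This proves the last assertion. It also shows that the condition on $c_{k-2}$ in the second paragraph always holds.
\end{proof}

\begin{lem}\label{fine}
We have
\[ s_k<\frac56+\frac{11}{84}\alpha_k\quad\text{for all }k<K,\qquad y_k\ge\frac56-\frac7{24}\alpha_k\quad\text{for all free }k . \]
Suppose in addition that $k\le K-2$ and $a_{k+2}\ge18$. If $k\ge1$ and $r_{k-1}\ge2$, both constants may be replaced by $1/12$. If $k=0$, then $s_0\le5/6\le y_0$.
\end{lem}

\begin{proof}
If $s_k>5/6$, then Lemma \ref{moves} (c) applies by Lemma \ref{coarse}, and \eqref{mu2} gives the first bound.

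The second bound is equivalent to $x_k-1/6\le\beta_k/8$. We may therefore assume $x_k>1/6$, so that \eqref{allowed} holds for $n=1$. For type A we have $7/9\le y_k<5/6$, and Lemma \ref{moves} (a) and \eqref{slope} give
\begin{equation}\label{fineA}
\frac56-y_k\le\frac29\alpha_k\,\mu\Big(r_{k-1}-\frac29\Big)\le\frac29\alpha_k,
\end{equation}
with the middle expression read as $0$ if $k=0$. This suffices.

For type B with $\beta_k\ge4/9$, we have $x_k-1/6\le1/18\le\beta_k/8$. For type B with $\beta_k<4/9$, use Lemma \ref{moves} (b) with $n=1$. The argument of $\mu$ is at least $1+\lambda/6-\theta\ge13/18$. Thus \eqref{slope} and \eqref{mu1} give
\[ \frac92\Big(x_k-\frac16\Big)\le\frac8{13}\cdot\frac{\theta(1-\theta)}{1+\lambda/6-\theta}\le\frac8{13}\cdot\frac{\lambda\beta_k}{1+\lambda/6}\le\frac{48}{91}\beta_k<\frac92\cdot\frac{\beta_k}8 . \]

If $a_{k+2}\ge18$, then \eqref{allowed} holds for $n=1$ whenever $y_k<5/6$. The last assertions now follow from \eqref{fineA}, Lemma \ref{moves} (c), and $\mu(16/9)<1/3$.
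\end{proof}

\subsection{Completing the proof}

Put
\[ \eta_k=c_k-\frac56a_{k+1}\in\frac16\mathbb Z,\qquad D_k=y_k-\frac{\alpha_k}6-1=\alpha_k\Big(\frac56-z_k\Big). \]
From $c_k=t_k+s_{k+1}$ and $a_{k+1}=\omega_k-\alpha_{k+1}$ we obtain
\begin{equation}\label{eta}
\eta_k=\frac{y_k-5/6}{\alpha_k}+D_{k+1}=\frac{s_k-5/6}{\alpha_k}+1+D_{k+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Admissibility gives $-7/6<D_{k+1}<5/6$. By Lemma \ref{fine}, we have $\eta_k<2$ for all $k$, and $\eta_k>-3/2$ for free $k$. Hence $|c_k-b_k^*|\le2$ for free $k$. If $k$ is not free, then $0\le c_k\le a_K-1=b_k^*\le2$.

Now let $k\le K-6$. It suffices to show that $-1<\eta_k\le1$. Lemma \ref{fine} at $k$ and $k+1$ gives
\[ \eta_k\ge-\frac7{24}-\frac16-\frac{11}{24}\alpha_{k+1}>-1 . \]
Suppose, for a contradiction, that $\eta_k\ge7/6$. Then $a_{k+1}\ge7$, since $c_k\le a_{k+1}$. Write
\[ D=D_{k+1},\qquad x=x_{k+2},\qquad\beta=\beta_{k+2},\qquad\theta=\alpha_{k+1}\alpha_{k+2}\le\beta . \]

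\medskip\noindent\textbf{Step 1: the places above $k$.}
By \eqref{eta} and Lemma \ref{fine}, $D>1/6-11/84=1/28$. In particular $z_{k+1}<5/6$, so $r_{k+1}=0$, $y_{k+2}<5/6$, and
\begin{equation}\label{Dbound}
D=\alpha_{k+1}\Big(\frac56-y_{k+2}\Big)\le\min\Big\{\frac7{24}\theta,\ x-\frac16+\frac\beta6\Big\}.
\end{equation}
The first bound comes from Lemma \ref{fine}, and the second from $\alpha_{k+1}\le1/(1+\alpha_{k+2})$.

If $r_{k+2}=0$, then \eqref{rel} and Lemma \ref{coarse} would give
\[ 1-y_{k+2}\le\alpha_{k+2}\alpha_{k+3}(1-y_{k+4})\le\frac29\cdot\frac{1+\alpha_{k+4}}{2+\alpha_{k+4}}<\frac4{27}<\frac16, \]
which is false. So $r_{k+2}\ge1$, and $k+3$ is of type A. Hence $y_{k+3}\ge7/9$, and \eqref{rel} gives $x\ge7\beta/9$. If $x\le1/6$, then $\beta\le3/14$, and \eqref{Dbound} gives $D\le1/28$, which is false as well. We conclude that
\[ \frac16<x\le\frac29,\qquad\theta\le\beta\le\frac27,\qquad\frac{s_k-5/6}{\alpha_k}\ge\frac16-\frac7{24}\theta>0 . \]

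\medskip\noindent\textbf{Step 2: a better competitor.}
Raise $c_{k+2}$ by one and lower $c_k$ by one. This is allowed by Lemma \ref{room}. By \eqref{gainB}, the places $k+2$ and $k+1$ gain at least $\ell(x)>0$.

The number $t_k$ becomes $t_k-1+\theta$. Since $f_k''$ is decreasing and $s_k-\alpha_k>5/6-1/7>2/3$, on $[t_k-1,t_k]$ we have
\[ f_k''\le f_k'(t_k-1)-f_k'(t_k-2)=\pi\alpha_k\cot(\pi(s_k-\alpha_k))\le-\frac{\pi\alpha_k}{\sqrt3}. \]
Interpolating between $t_k-1$ and $t_k$, we find that the gain at place $k$ is
\begin{align*}
f_k(t_k-1+\theta)-f_k(t_k)&\ge(1-\theta)\Big(-\ell(s_k)+\frac{\pi\alpha_k\theta}{2\sqrt3}\Big)\\
&\ge(1-\theta)\alpha_k\pi\sqrt3\Big(\frac16-\frac\theta8\Big)\ge(1-\theta)\alpha_k\cdot\frac{11}{84}\pi\sqrt3 .
\end{align*}

If $k\ge1$, then $t_{k-1}$ increases by $(1-\theta)\alpha_k$, and the new value of $z_{k-1}$ is at least $s_k>5/6$. We have the option of lowering $c_{k-1}\ge1$ by one. By Proposition \ref{convex}, for the better option the places below $k$ lose at most $(1-\theta)\alpha_k\mu(5/6)$. By \eqref{mu2} this is less than the gain at place $k$. So $N$ is not a maximizer, a contradiction.
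\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
The index $k+1$ is free, so Lemma \ref{fine} gives
\begin{equation}\label{Dsmall}
|D_{k+1}+1/6|<\alpha_{k+1}<1/18 .
\end{equation}
If $k\ge1$, then $r_{k-1}=a_k/6-\eta_{k-1}>1$. The second part of Lemma \ref{fine} and \eqref{eta} now give $-11/36<\eta_k<35/36$, that is, $-1/6\le\eta_k\le5/6$. The value $-1/6$ requires $a_{k+1}\equiv5\pmod6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (iii)]
Let $\Delta_j=N_j(b)-N_j(c)$ be the difference of the integers in \eqref{chain} for the two expansions. Then $\Delta_0=0$. For $j\le K-3$ we have $c_j\ge1$, so $s_j(c)>0$, and \eqref{chain} gives
\[ -1-\alpha_j<\alpha_j\Delta_j-\Delta_{j+1}<1,\qquad\Delta_jq_j+\Delta_{j+1}q_{j-1}<q_j+q_{j-1}. \]
Thus $\Delta_j=0$ implies $\Delta_{j+1}\in\{0,1\}$, and $\Delta_j=1$ implies $\Delta_{j+1}=0$. Now
\[ b_k-c_k=\Delta_k-a_{k+1}\Delta_{k+1}-\Delta_{k+2}. \]
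By (i) and $a_{k+1}\ge7$ we have $c_k<a_{k+1}$, so $\Delta_{k+1}=1$ would make $b_k$ negative. Hence $|b_k-c_k|\le1$, and the claim follows from (i).
\end{proof}

It remains to verify example \eqref{example}. Put $e_k=D_k+1/6$, so that \eqref{eta} reads $e_k=\alpha_k(\eta_k-e_{k+1})$. By part (ii), $\eta_1=\dots=\eta_j=0$ and $\eta_{j+1}=2/3$. By \eqref{Dsmall} we get $e_{j+1}>0$, so $e_1$ has the sign $(-1)^j$; also $|e_1|<1/18$. Since $s_0\le5/6\le y_0$, we have $e_1-1/6\le\eta_0\le e_1+5/6$. As $\eta_0\equiv-1/6\pmod1$, it follows that $\eta_0=5/6$ for even $j$, and $\eta_0=-1/6$ for odd $j$.

\section{Proof of Theorem \ref{T3} and Corollary \ref{C4}}\label{S6}

All estimates are uniform in $p\ge0.01$, so it is enough to treat finite $p$.

\begin{lem}\label{laplace}
Let $0<\alpha<1$, $\omega=1/\alpha$ and $\tau\in\mathbb R$. Then
\[ \frac1p\log\sum_{\substack{t\in\tau+\mathbb Z\\-1/2\le t<\omega-1/2}}e^{pf_\alpha(t)}=M_p(\omega)+O(\alpha). \]
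If $\alpha$ is below a suitable universal constant, the same holds for the sum restricted to $0.8\le\alpha(t+1/2)\le0.9$.
\end{lem}

\begin{proof}
If $\alpha\gg1$, the sum is non-empty and has $O(1)$ terms, each of size $e^{O(p)}$ by Lemma \ref{est} (i). So assume that $\alpha$ is small. Put $A=p\omega$ and $J=[0.8,0.9]$. The points $\xi=\alpha(t+1/2)$ form a progression of step $\alpha$. By Lemma \ref{est} (i) and \eqref{quad}, either sum equals $\exp(p(V\omega+\frac12\log\omega+O(\alpha)))\,Z$, where
\[ Z=\sum_{\xi\in J}e^{-A\Psi(\xi)}+E,\qquad0\le E\ll\omega e^{-\kappa A}, \]
with a universal $\kappa>0$. Let $W=(2\omega/(\sqrt3p))^{1/2}$, which is of order $(p\alpha)^{-1/2}$. We must show that $\log Z=\log W+O(p\alpha)$.

Let $g=e^{-A\Psi}$. Then $\int_J|g''|\ll\sqrt A$, and $g,g'$ are exponentially small in $A$ at the endpoints of $J$. The Euler--Maclaurin formula and Laplace's method, with $\Psi''(5/6)=\pi\sqrt3$, give
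\[ Z=\omega\int_Jg(\xi)\dd\xi+O(\alpha\sqrt A)=W\big(1+O(1/A+p\alpha)\big)=W(1+O(p\alpha)). \]
This settles the case where $p\alpha$ is below a small constant. If $p\alpha\gg1$, then $Z\ll1$ by \eqref{quad}, and the point nearest to $5/6$ gives $Z\ge e^{-O(p\alpha)}$. So both $\log Z$ and $\log W$ are $O(p\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For the upper bound, put $N_0=N$ and $N_{k+1}=\lfloor(N_k+1/2)\alpha_k\rfloor$. Equivalently, $t_k=N_k-N_{k+1}\omega_k$ lies in $[-1/2,\omega_k-1/2)$. For $N=q_K-1$ this is the sequence \eqref{chain} of the vector $\bar c$, since that vector has $t_k\ge0$ and, by \eqref{rel} and \eqref{ybar}, $z_k>1/2$. By monotonicity, $N_K=0$ for all $0\le N<q_K$. Lemma \ref{recip} now gives $\log P_N(\alpha)=\sum_{k<K}f_k(t_k)$.

Sum over $N_0$ with $N_1$ fixed, then over $N_1$ with $N_2$ fixed, and so on. As Lemma \ref{laplace} is uniform in $\tau$, we obtain
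\[ \frac1p\log\sum_{N=0}^{q_K-1}P_N(\alpha)^p\le\sum_{k=0}^{K-1}\big(M_p(\omega_k)+O(\alpha_k)\big). \]

For the reverse inequality, keep only those $N$ for which all indices are central in the sense of Section \ref{S4}. Central digits are less than $a_{k+1}$, so they can be chosen independently. Use Proposition \ref{exact}, and sum over $b_0,b_1,\dots$ in turn. If $a_{k+1}$ exceeds a suitable constant, the sum over $b_k$ contains the restricted sum of Lemma \ref{laplace}. Otherwise one term suffices: Lemma \ref{est} (ii) and $f_k(0)=0$ give $f_k(t_k)=O(1)$, while $M_p(\omega_k)=O(1)$ and $\alpha_k\gg1$.

Since $M_p(\omega_k)=M_p(a_{k+1})+O(\alpha_{k+1})$, the formula follows. Finally, Theorem \ref{T1} (i) shows that
\[ 0\le\log\max_{0\le N<q_K}P_N(\alpha)-\log P_{N^*}(\alpha)\ll\sum_{k=1}^K\frac1{a_k}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
Let $\rho=m/q$ in lowest terms. The conditions $-1/2\le N-M/\rho<1/\rho-1/2$, for $M=0,\dots,m-1$, partition the integers $0\le N<q$. By Lemma \ref{recip},
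\[ J_p(\rho)^p=\sum_{M=0}^{m-1}P_M(1/\rho)^p\sum_{\substack{t\in-M/\rho+\mathbb Z\\-1/2\le t<1/\rho-1/2}}e^{pf_\rho(t)} . \]
Apply Lemma \ref{laplace} to each inner sum.
\end{proof}

\end{document}
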